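\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
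\newcommand{\sV}{\mathsf{V}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cat}[1]{\mathsf{#1}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\QMaps}{\mathsf{QMaps}}
\newcommand{\PiPairs}{\pi\text{-}\mathsf{Pairs}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}

\title{Quasimaps and stable pairs without box counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Liu's BS/quasimaps correspondence, which
  says that the equivariant K-theoretic $1$-leg vertex of
  Bryan--Steinberg pairs on $\cA_{m-1} \times \bP^1$ equals the
  quasimap vertex of $\Hilb(\cA_{m-1})$. The two moduli functors are
  identified directly, so there is no need to classify or match
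  torus-fixed points. The same argument covers the surfaces of types D
  and E.
\end{abstract}

\section{Introduction}

\subsection{Curve counting}

\subsubsection{}

Let $S$ be a smooth surface. A curve in $S \times \bP^1$ which is
finite and flat over $\bP^1$ is the same thing as a map from $\bP^1$
to the Hilbert scheme of points $\Hilb(S)$. The two descriptions
suggest different ways to take limits of such curves.
\begin{itemize}
\item One may let the structure sheaf of the curve degenerate to a
  $1$-dimensional sheaf with a section that no longer generates it.
\item If $\Hilb(S)$ is presented as a GIT quotient, one may let the
  map take unstable values at finitely many points.
\end{itemize}
In general the resulting counts are related only by wall-crossing.
This paper is about a case where they agree exactly.

\subsubsection{}

The counts in question are the equivariant K-theoretic {\it vertices}
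of \cite{Okounkov}. To form a vertex, one forbids degeneration over
$\infty \in \bP^1$, so that there is an evaluation map to $\Hilb(S)$.
One then pushes forward the symmetrized virtual structure sheaf
$\hat\cO^{\vir}$ along this map by torus localization, and sums over
all degrees.

\subsection{The enumerative theories}

\subsubsection{}

From now on $S$ is the minimal resolution of $\bC^2/\Gamma$, with
$\Gamma \subset \SL(2,\bC)$ finite. Its Hilbert scheme is a Nakajima
quiver variety \cite{Kuznetsov, Nakajima}, and the second kind of
limit leads to the {\it quasimaps} of \cite{CKM}. For trivial
$\Gamma$, these are known to be the same as Pandharipande--Thomas
stable pairs \cite{PT} on $\bC^2 \times \bP^1$; see \cite{Diaconescu}
and \cite[Section 4.3]{Okounkov}.

\subsubsection{}

For non-trivial $\Gamma$, the fibers of $S \times \bP^1 \to \bP^1$
contain compact curves. A stable pair may be supported entirely on
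these, and then it corresponds to no quasimap. The appropriate
replacement is the theory of {\it $\pi$-stable pairs} of Bryan and
Steinberg (BS) \cite{BS}, where $\pi$ is the contraction of these
curves.

\subsection{Main result}

\subsubsection{}

For $\Gamma = \bZ/m$, i.e.\ $S = \cA_{m-1}$, Liu
\cite[Theorem 4.1.1]{Liu} proved the {\it BS/quasimaps correspondence}
\[ \sV_{\PiPairs}(Q, \vec A) = \sV_{\QMaps}(\vec\fz), \qquad
   Q = \fz_0\fz_1\cdots\fz_{m-1}, \quad A_k = \fz_k. \]
His proof, the only one we know of, classifies torus-fixed
$\pi$-stable pairs as configurations of boxes and rods, and
torus-fixed quasimaps as labeled hook diagrams. It then computes the
derived McKay equivalence on these pieces and compares the
inequalities that govern how they fit together.

We reprove the correspondence as Theorem~\ref{thm:main}, with none of
these steps. The proof is the same for every $\Gamma$, so it includes
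types D and E, as anticipated in \cite[Section 1.3.3]{Liu}.

\subsubsection{}

The idea is as follows. Let $p\colon S \times \bP^1 \to \bP^1$ be the
projection and $\cR$ the tautological bundle of $S$. The McKay
equivalence sends a sheaf $\cF$ to $Rp_*(\cR \otimes \cF)$. The sheaf
of a $\pi$-stable pair has $R^1p_*\cF = 0$, and $\cR$ is globally
generated, so the image is a sheaf on $\bP^1$. An adjunction argument
(Lemma~\ref{lem:torsion}) shows that the Bryan--Steinberg condition on
$\cF$ says precisely that this sheaf has no torsion. It is therefore a
vector bundle, and this bundle is the quasimap.

Apart from the foundations of the two theories, including the quiver
description of $\Hilb(S)$, we quote two theorems. One is the ordinary
McKay equivalence for the surface $S$ (Theorem~\ref{thm:mckay}). The
other is the general fact that a virtual structure sheaf depends on
the obstruction theory only through its K-theory class
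(Theorem~\ref{thm:thomas}).

\subsubsection{}

Sections~\ref{sec:bs} and \ref{sec:hilb} define the two vertices. The
proof is in section~\ref{sec:correspondence}: we compare virtual
tangent classes in section~\ref{sec:mckay} and moduli spaces in
section~\ref{sec:stability}.

\subsection{Attributions}

The statement of the correspondence is Liu's, and so is the idea of
applying the McKay equivalence fiberwise over $\bP^1$.
Proposition~\ref{prop:Tvir} is a version in families of
\cite[Proposition 4.2.5]{Liu}. In type A, the isomorphism of moduli
spaces is \cite[Proposition 4.3.4]{Liu}, where it is deduced from the
matching of fixed loci by an argument credited to Okounkov. Our
contribution is a direct proof of it.

Lemma~\ref{lem:torsion} belongs to the circle of ideas around perverse
coherent sheaves \cite{Bridgeland, VdB}, which were related to the
McKay equivalence in \cite{Calabrese}. Its closest precedent is in the
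work of Beentjes, Calabrese and Rennemo \cite{BCR}, who carry the
Bryan--Steinberg torsion pair across the McKay equivalence for
Calabi--Yau $3$-orbifolds. Nesterov \cite{Nesterov} identifies stable
pairs on the product of a projective surface and a curve with
quasimaps to a stack of perverse sheaves. We do not use the results of
the papers named in this subsection.

\section{Bryan--Steinberg pairs}
\label{sec:bs}

\subsection{The threefold}

\subsubsection{}

Base schemes are separated and of finite type over $\bC$. Let $\rho_0
= \bC, \rho_1, \ldots, \rho_{m-1}$ be the irreducible representations
of $\Gamma$, and let $r_k \coloneqq \dim\rho_k$. If $\Gamma$ acts
linearly on a vector space or sheaf $V$, write $V_k \coloneqq
\Hom_\Gamma(\rho_k, V)$. Let $E_1, \ldots, E_{m-1}$ be the exceptional
curves of $S \to S_0 \coloneqq \bC^2/\Gamma$, and set
\[ \pi\colon Y \coloneqq S \times \bP^1 \to Y_0 \coloneqq S_0 \times \bP^1. \]

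Let $\bT' \subset \GL(2,\bC)$ be a torus which commutes with $\Gamma$
and contains the scalars. For $\cA_{m-1}$ we take the full diagonal
torus. Then $\bT \coloneqq \bT' \times \bC^\times_z$ acts on $Y$, with
the second factor rotating $\bP^1$. Let $L = \bC x \oplus \bC y$ be
the space of linear functions on $\bC^2$, and let $\hbar$ be the
character $(\wedge^2 L)^{-1}$. The form $dx \wedge dy$ gives $\omega_S
\cong \hbar^{-1}\cO_S$.

\subsubsection{}
\label{sec:acyclic}

For any scheme $Z$, write $p\colon S \times Z \to Z$ for the
projection. It factors as the projective map $S \times Z \to S_0
\times Z$, whose fibers have dimension $\le 1$, followed by an affine
map. Hence $R^ap_*$ vanishes on coherent sheaves for $a \ge 2$.

\begin{definition}
  A coherent sheaf $\cG$ on $Y$ is {\it acyclic} if $R^1p_*\cG = 0$.
  It is {\it vertical} if its support is proper and lies over finitely
  many points of $\bP^1$.
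\end{definition}

We will use the following facts.
\begin{enumerate}[label=(\roman*)]
\item Quotients and extensions of acyclic sheaves are acyclic, since
  $R^1p_*$ is right exact. The sheaf $\cO_Y$ is acyclic, since $S_0$
  has rational singularities.
\item For $\cE \in D^b\cat{Coh}(Y)$, the sheaf $R^1p_*\cH^0(\cE)$
  embeds in $\cH^1(Rp_*\cE)$, since the hypercohomology spectral
  sequence has only two columns.
\item A closed subset of $S$ is proper over $\bC$ iff its image in the
  affine surface $S_0$ is finite. In that case it has dimension
  $\le 1$.
\end{enumerate}

\subsection{The 1-leg vertex}

\subsubsection{}

Following \cite{BS}, let $\cat{T}$ be the category of coherent sheaves
$\cQ$ on $Y$ of dimension $\le 1$ such that $R\pi_*\cQ$ is a sheaf of
dimension $\le 0$. A {\it $\pi$-stable pair} $(\cF, s)$ is a coherent
sheaf $\cF$ of dimension $\le 1$ with a section $s\colon \cO_Y \to
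\cF$ such that
\[ \Hom(\cat{T}, \cF) = 0, \qquad \coker(s) \in \cat{T}. \]

\begin{lemma} \label{lem:T}
  A coherent sheaf $\cQ$ lies in $\cat{T}$ iff it is vertical and
  acyclic.
\end{lemma}

\begin{proof}
  As $Y_0 \to \bP^1$ is affine, $\cQ$ is acyclic iff $R\pi_*\cQ$ is a
  sheaf. Vertical sheaves have dimension $\le 1$ by (iii). If $\dim
  \cQ \le 1$, then $\pi_*\cQ$ has dimension $\le 0$ iff $\pi$
  contracts every curve in the support of $\cQ$. By (iii), this means
  that $\cQ$ is vertical.
\end{proof}

\subsubsection{}

For the $1$-leg vertex there are no legs along the non-compact
directions of $S$, so we always take $\cF$ to have proper support. Let
$D \coloneqq S \times \{\infty\}$. A pair is {\it nonsingular at
  $\infty$} if $(\cF, s)|_D \cong (\cO_\Xi, 1)$ for a finite subscheme
$\Xi \subset S$.

Let $\PiPairs$ be the moduli space of $\pi$-stable pairs which are
nonsingular at $\infty$. A family over $B$ is a $B$-flat coherent
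sheaf on $Y \times B$, with support proper over $B$, together with a
section, whose restriction over each closed point is such a pair.
Restriction to $D$ defines
\[ \ev_\infty\colon \PiPairs \to X \coloneqq \Hilb(S)
   = \bigsqcup_{\ell \ge 0} \Hilb^\ell(S). \]
The length $\ell$ of $\Xi$ is locally constant, and we treat one value
of $\ell$ at a time. The remaining discrete invariants $(n, \beta)$
are defined by
\[ n \coloneqq \chi(\cF) - \ell, \qquad
   [\cF] = \ell\,[\bP^1] + \sum_{k=1}^{m-1} \beta_k [E_k] \in H_2(Y, \bZ). \]
Here $n$ is the renormalized volume: we have subtracted the Euler
characteristic of $\cO_{\Xi \times \bP^1}$.

\subsubsection{}

The $\bT$-equivariant perfect obstruction theory of $\PiPairs$ is that
of the complexes $I^\bullet = [\cO_Y \to \cF]$ with fixed determinant;
see \cite{HT} and \cite[Theorem 1.1]{Padurariu}, applied to an
equivariant compactification of $\pi$. All we need about it is its
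K-theory class,
\begin{equation} \label{eq:bs-Tvir}
  T^{\vir} = \chi(\cO, \cO) - \chi(I^\bullet, I^\bullet)
  = \chi(\cO, \cF) + \chi(\cF, \cO) - \chi(\cF, \cF).
\end{equation}
Here $\cF$ is the universal sheaf, linearized so that $s$ is
invariant, and $\chi(-,-)$ is the class of the derived pushforward of
$R\cHom(-,-)$ along $Y$.

\subsubsection{}
\label{sec:localization}

Let $\cM$ be a space with a $\bT$-equivariant perfect obstruction
theory, an equivariant map $\ev\colon \cM \to X$, and projective fixed
locus. Write $T^{\vir}|_{\cM^{\bT}} = T^{\mathrm{fix}} + N^{\vir}$ for
the decomposition into fixed and moving parts. The fixed locus has a
perfect obstruction theory with virtual tangent class
$T^{\mathrm{fix}}$ \cite{GP}. The localized pushforward is
\begin{equation} \label{eq:localization}
  \ev_*(\cM, \hat\cO^{\vir}) \coloneqq \big(\ev|_{\cM^{\bT}}\big)_*
  \frac{\cO^{\vir}_{\cM^{\bT}} \otimes \cK_{\vir}^{1/2}}
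       {\sum_a (-1)^a \wedge^a (N^{\vir})^\vee}
  \in K_{\bT}(X)_{\text{localized}},
\end{equation}
where $\cK_{\vir} \coloneqq \det (T^{\vir})^\vee$, the denominator is
extended multiplicatively to virtual bundles, and coefficients are
rational functions in square roots of characters of $\bT$.

On a connected component of $\cM^{\bT}$, the class of $\cK_{\vir}$ is
$w(1+\nu)$ with $w$ a character and $\nu$ nilpotent. Every line bundle
square root of it has the class $w^{1/2}(1+\nu)^{1/2}$ given by the
binomial series. So \eqref{eq:localization} does not depend on a
choice of square root.

\begin{definition}
  The {\it BS $1$-leg vertex} is
  \[ \sV_{\PiPairs}(Q, \vec A) \coloneqq \sum_{n, \beta} Q^n \vec A^\beta
     \ev_{\infty,*}\big(\PiPairs^{n,\beta}, \hat\cO^{\vir}\big). \]
\end{definition}

Projectivity of the fixed loci here will follow from the comparison
with quasimaps.

\subsubsection{}

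The following K-theoretic analogue of a result of Siebert lets us
compare obstruction theories by their classes alone.

\begin{theorem}[{Thomas \cite[Theorem 4.2, Corollary 4.5]{Thomas}}] \label{thm:thomas}
  The virtual structure sheaf of a quasi-projective scheme with a
  perfect obstruction theory depends only on the scheme and on the
  K-theory class of the obstruction theory.
\end{theorem}

Apply this to $\cM^{\bT}$. Since $K_{\bT}(\cM^{\bT}) = K(\cM^{\bT})
\otimes K_{\bT}(\mathrm{pt})$, the class $T^{\vir}|_{\cM^{\bT}}$
determines $T^{\mathrm{fix}}$, $N^{\vir}$ and $\cK_{\vir}$. Hence
\eqref{eq:localization} depends only on the scheme $\cM^{\bT}$, its
map to $X$, and the class $T^{\vir}|_{\cM^{\bT}}$.

\section{The Hilbert scheme}
\label{sec:hilb}

\subsection{As a Nakajima quiver variety}

\subsubsection{}

The surface $S$ parameterizes the $\Gamma$-invariant ideals $I \subset
\bC[x,y]$ for which $\bC[x,y]/I$ is the regular representation. These
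quotients form the {\it tautological bundle} $\cR$. As a quotient of
$\cO_S[x,y]$, it is globally generated, $\bT'$-equivariant, and a
sheaf of left modules over
\[ \Lambda \coloneqq \bC[x,y] \rtimes \Gamma. \]
We have $\cR_0 = \cO_S$, and the central subalgebra $\bC[x,y]^\Gamma
\subset \Lambda$ acts on $\cR$ through $S \to S_0$. The bundle $\cR_k$
has rank $r_k$, and the classical McKay correspondence \cite{GSV, KV}
numbers the exceptional curves so that
\begin{equation} \label{eq:degrees}
  c_1(\cR_k) \cdot E_l = \delta_{kl}.
\end{equation}

\subsubsection{}

Let $V \coloneqq \bC[\Gamma]^{\oplus \ell}$ and $G_V \coloneqq \prod_k
\GL(V_k)$. A representation of the doubled affine ADE quiver on the
spaces $V_k$, with one-dimensional framing at the vertex $0$, is a
triple
\[ (b, i, j) \in \Hom_\Gamma(L \otimes V, V) \oplus V_0 \oplus \hbar V_0^\vee. \]
The moment map is $\mu = [b_x, b_y] + ij$. When $j = 0$, the equation
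$\mu = 0$ says that $b$ makes $V$ a $\Lambda$-module. The GIT
presentation of $X$ used to define quasimaps is the following.

\begin{theorem}[{\cite[Theorem 4.9]{Kuznetsov}, \cite[Theorem 4.2]{Nakajima}}] \label{thm:hilb}
  Let $\theta \in \bR^m$ satisfy $\theta_k > \ell \sum_l r_l\theta_l >
  0$ for $1 \le k < m$. Then
  \begin{equation} \label{eq:hilb}
    \Xi \mapsto \big(H^0(S, \cR \otimes \cO_\Xi), \; i = 1, \; j = 0\big)
  \end{equation}
  defines an isomorphism from $\Hilb^\ell(S)$ onto the open substack
  of $\theta$-stable points in $[\mu^{-1}(0)/G_V]$.
\end{theorem}

\subsection{The quasimap vertex}

\subsubsection{}

Let $\QMaps$ be the moduli space of quasimaps to $X$ which are
nonsingular at $\infty$. A family over $B$ is a map $\bP^1 \times B
\to [\mu^{-1}(0)/G_V]$ sending $\{\infty\} \times B$ into $X$. Since
$X$ is open, each such quasimap sends all but finitely many points of
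$\bP^1$ into $X$, so it is stable in the sense of \cite{CKM}.

By a {\it $\Lambda$-bundle} we mean a vector bundle with an
$\cO$-linear action of $\Lambda$.

\begin{lemma} \label{lem:quasimaps}
  A family in $\QMaps$ over $B$ is the same as a $\Lambda$-bundle
  $\cV$ on $\bP^1 \times B$ with a section $i$ of $\cV_0$, such that
  the fiber of $(\cV, i)$ at each closed point of $\{\infty\} \times
  B$ is of the form \eqref{eq:hilb}.
\end{lemma}

\begin{proof}
  We only have to show that $j = 0$ in any family. By
  Theorem~\ref{thm:hilb}, $j$ vanishes on the preimage of $X$. This
  open set is dense in every fiber of $\bP^1 \times B \to B$, so it
  contains all associated points of $\bP^1 \times B$. As $j$ is a
  section of a vector bundle, it vanishes identically.
\end{proof}

\subsubsection{}
\label{sec:quasimap-vertex}

The locus $\QMaps^{\vec d}$ where $\deg \cV_k = d_k$ is of finite type
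and has an equivariant perfect obstruction theory \cite{CKM}. Its
class \cite[Section 4.3]{Okounkov} is
\begin{equation} \label{eq:qm-Tvir}
  T^{\vir} = H^\bullet\Big(\cV_0 + \hbar\cV_0^\vee
  + \cHom_\Gamma(L \otimes \cV, \cV)
  - (1 + \hbar)\,\cHom_\Gamma(\cV, \cV)\Big).
\end{equation}
Here $H^\bullet$ is derived pushforward along $\bP^1$, and the
universal bundle $\cV$ is linearized so that $b$ and $i$ are
invariant.

A $\bC^\times_z$-fixed quasimap is constant away from $0$, and its
extension across $0$ is given by a flag of subrepresentations of its
value \cite[Section 7.2]{Okounkov}. Thus $(\QMaps^{\vec d})^{\bT}$ is
closed in a finite union of flag bundles over $\Hilb^\ell(S)^{\bT'}$.
The latter is projective because $\bT'$ contains the scalars. So
$(\QMaps^{\vec d})^{\bT}$ is projective, and \eqref{eq:localization}
applies.

\begin{definition}
  The {\it quasimap vertex} is
  \[ \sV_{\QMaps}(\vec\fz) \coloneqq \sum_{\vec d \in \bZ^m} \vec\fz^{\vec d}
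     \ev_{\infty,*}\big(\QMaps^{\vec d}, \hat\cO^{\vir}\big). \]
\end{definition}

\section{BS/quasimaps correspondence}
\label{sec:correspondence}

\subsection{The correspondence}

\subsubsection{}

For $S = \cA_{m-1}$ all $r_k$ equal $1$, and the following is
\cite[Theorem 4.1.1]{Liu}.

\begin{theorem}[BS/quasimaps correspondence] \label{thm:main}
  For every finite subgroup $\Gamma \subset \SL(2,\bC)$,
  \[ \sV_{\PiPairs}(Q, \vec A) = \sV_{\QMaps}(\vec\fz), \]
  where $Q = \prod_{k=0}^{m-1} \fz_k^{r_k}$ and $A_k = \fz_k$ for $1
  \le k < m$.
\end{theorem}

\subsubsection{}

We first deduce the theorem from the two propositions proved below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:moduli}, the rule $\cV = p_*(\cR \otimes
  \cF)$ gives a $\bT$-equivariant isomorphism $\PiPairs \cong \QMaps$
  over $X$, and the higher direct images of $\cR \otimes \cF$ vanish.
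  The bundle $\cV_k$ has rank $r_k\ell$. By Riemann--Roch and
  \eqref{eq:degrees},
  \[ d_k = \chi(\cV_k) - r_k\ell = \chi(\cR_k \otimes \cF) - r_k\ell
     = r_k n + \beta_k, \]
  where $\beta_0 \coloneqq 0$. This is a bijection $(n, \beta)
  \leftrightarrow \vec d$, under which $Q^n\vec A^\beta =
  \vec\fz^{\vec d}$.

  So $\PiPairs^{n,\beta}$ and $\QMaps^{\vec d}$ have the same fixed
  locus, as a scheme over $X$. It is projective by
  section~\ref{sec:quasimap-vertex}. The two classes $T^{\vir}$ agree
  on it by Proposition~\ref{prop:Tvir}. By Theorem~\ref{thm:thomas},
  the two pushforwards \eqref{eq:localization} are equal.
\end{proof}

\begin{remark}
  The proof allows us to insert on both sides any class built from the
  bundles $\cV_k = p_*(\cR_k \otimes \cF)$ or pulled back from $X$.
  The theorem therefore also holds with descendents, with a twist of
  $\hat\cO^{\vir}$ by a polarization, or with $\ev_\infty^*TX$
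  subtracted from $T^{\vir}$.
\end{remark}

\subsection{Derived McKay in families}
\label{sec:mckay}

\subsubsection{}

Finitely generated $\Lambda$-modules are the same as
$\Gamma$-equivariant coherent sheaves on $\bC^2$. We use the derived
McKay equivalence of Kapranov and Vasserot \cite{KV} in the following
form.

\begin{theorem}[{\cite[Theorem 1.1]{BKR}}] \label{thm:mckay}
  The functor $R\Hom_S(\cR^\vee, -)\colon D^b\cat{Coh}(S) \to
  D^b(\Lambda\text{-}\cat{mod})$ is an equivalence.
\end{theorem}

\subsubsection{}

For a scheme $Z$, define
\[ \Psi(\cF) \coloneqq Rp_*(\cR \otimes \cF), \qquad
   \Phi(\cV) \coloneqq \cR^\vee \boxtimes^{\mathbf{L}}_\Lambda \cV. \]
These are functors between the derived category of quasi-coherent
sheaves on $S \times Z$ and that of quasi-coherent $\Lambda \otimes
\cO_Z$-modules. The functor $\Phi$ is left adjoint to $\Psi$, and both
commute with derived base change in $Z$.

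\begin{lemma} \label{lem:mckay}
  For every $Z$, the functors $\Phi$ and $\Psi$ are inverse
  equivalences.
\end{lemma}

\begin{proof}
  We check that the unit and counit are isomorphisms. If $Z$ is a
  point, this holds on bounded complexes of finitely generated objects
  by Theorem~\ref{thm:mckay}. It then holds in general, because these
  complexes generate and both functors commute with direct sums. For
  arbitrary $Z$ the question is local, so let $Z$ be affine.
  Forgetting the action of $\cO(Z)$ detects isomorphisms and commutes
  with both functors, the unit and the counit. This reduces us to the
  case of a point.
\end{proof}

Taking $\Gamma$-invariants in $\Psi\Phi(\cV) = \cV$ gives
\begin{equation} \label{eq:sections}
  Rp_*\Phi(\cV) = \cV_0.
\end{equation}
In particular, maps $s\colon \cO \to \Phi(\cV)$ correspond to sections
$i$ of $\cV_0$. We use this to apply $\Phi$ and $\Psi$ to objects with
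a section.

\subsubsection{}
\label{sec:koszul}

Suppose $\cV$ is a $\Lambda \otimes \cO_Z$-module which is coherent
over $\cO_Z$. Its Koszul resolution has terms $\Lambda
\otimes_{\bC[\Gamma]} (\wedge^a L \otimes \cV)$. Hence $\Phi(\cV)$ is
the complex
\begin{equation} \label{eq:koszul}
  \cE^{-2} \to \cE^{-1} \to \cE^0, \qquad
  \cE^{-a} \coloneqq \big(\cR^\vee \boxtimes (\wedge^a L \otimes \cV)\big)^\Gamma.
\end{equation}
If $\cV$ is a $\Lambda$-bundle, the terms are vector bundles.

The support of $\Phi(\cV)$ is proper over $Z$. Indeed, the action of
$\bC[x,y]^\Gamma$ makes $\cV$ a sheaf on $S_0 \times Z$ whose support
is finite over $Z$. Since $\bC[x,y]^\Gamma$ is central in $\Lambda$
and acts on $\cR$ through $S \to S_0$, the annihilator of this sheaf
also kills the cohomology sheaves of $\Phi(\cV)$. The claim follows
because $S \to S_0$ is proper.

\subsubsection{}

All of these constructions are canonical, so they respect
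$\bT$-equivariant structures when these are present. The comparison of
virtual tangent classes does not involve stability.

\begin{proposition} \label{prop:Tvir}
  Let $\bT$ act on $B$, let $\cV$ be an equivariant $\Lambda$-bundle
  on $\bP^1 \times B$, and let $\cF = \Phi(\cV)$. Then
  \eqref{eq:bs-Tvir} and \eqref{eq:qm-Tvir} agree in the K-theory of
  equivariant perfect complexes on $B$.
\end{proposition}

\begin{proof}
  By section~\ref{sec:koszul}, $\cF$ is perfect with support proper
  over $\bP^1 \times B$. From \eqref{eq:sections}, relative Serre
  duality and $\omega_S \cong \hbar^{-1}\cO_S$, we get
  \[ Rp_*\cF = \cV_0, \qquad Rp_*R\cHom(\cF, \cO) = \hbar\cV_0^\vee[-2]. \]
  The projection formula and $\Psi(\cF) = \cV$ give
  $Rp_*R\cHom(\cE^{-a}, \cF) = \cHom_\Gamma(\wedge^a L \otimes \cV,
  \cV)$. So, by \eqref{eq:koszul}, in K-theory
  \[ -Rp_*R\cHom(\cF, \cF) = \cHom_\Gamma(L \otimes \cV, \cV)
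     - (1 + \hbar)\,\cHom_\Gamma(\cV, \cV). \]
  Add the three classes and push forward along $\bP^1$.
\end{proof}

\subsection{Stability conditions}
\label{sec:stability}

\subsubsection{}

We now identify the moduli spaces, describing quasimaps as in
Lemma~\ref{lem:quasimaps}.

\begin{proposition} \label{prop:moduli}
  The functors $\Psi$ and $\Phi$ define inverse $\bT$-equivariant
  isomorphisms $\PiPairs \cong \QMaps$, compatible with $\ev_\infty$
  and with the linearized universal objects.
\end{proposition}

\begin{proof}
  Lemmas~\ref{lem:pair-to-quasimap} and \ref{lem:quasimap-to-pair}
  below show that the functors exchange closed points. For families we
  use a standard flatness criterion \cite[Lemma 3.31]{Huybrechts}: on
  a scheme flat over $B$, a bounded complex of coherent sheaves whose
  derived restrictions to all closed fibers are sheaves is itself a
  $B$-flat sheaf.

  If $(\cF, s)$ is a family of pairs over $B$, then $\Psi(\cF)$ is
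  bounded and coherent, since the support of $\cF$ is proper over $B$.
  Its derived fiber over $t \in B$ is the vector bundle $\Psi(\cF_t)$.
  So $\Psi(\cF)$ is a $B$-flat sheaf with locally free fibers, hence a
  $\Lambda$-bundle. If $(\cV, i)$ is a family of quasimaps, the
  derived fibers of $\Phi(\cV)$ are the sheaves $\Phi(\cV_t)$. So
  $\Phi(\cV)$ is a $B$-flat sheaf, and its support is proper over $B$
  by section~\ref{sec:koszul}.

  These constructions commute with base change and are inverse by
  Lemma~\ref{lem:mckay}, so they identify the moduli functors. Base
  change to $\{\infty\} \times B$ turns $\Psi$ into \eqref{eq:hilb},
  so the evaluation maps agree. Finally, $\cR$ and its
  $\Lambda$-action are equivariant. Hence $\Psi$ commutes with $\bT$,
  and takes the linearization for which $s$ is invariant to the one
  for which $b$ and $i$ are invariant.
\end{proof}

\subsubsection{}

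From here on the base is $Z = \bP^1$. The next lemma is the key step.

\begin{lemma} \label{lem:torsion}
  Let $\cF$ be an acyclic sheaf on $Y$ with proper support. Then $\cV
  \coloneqq \Psi(\cF)$ is a coherent sheaf on $\bP^1$, and it is
  locally free iff $\Hom(\cat{T}, \cF) = 0$.
\end{lemma}

\begin{proof}
  Since $\cR$ is globally generated, $\cR \otimes \cF$ is a quotient
  of a finite sum of copies of $\cF$, and so is acyclic. This proves
  the first claim.

  Suppose $\cV$ is locally free, and let $\cQ \in \cat{T}$. By
  Lemma~\ref{lem:T} and the first claim, $\Psi(\cQ)$ is a torsion
  sheaf. Hence $\Hom(\cQ, \cF) = \Hom_\Lambda(\Psi(\cQ), \cV) = 0$.

  Conversely, suppose $\Hom(\cat{T}, \cF) = 0$. The torsion subsheaf
  $\cW \subset \cV$ is preserved by $\Lambda$. The sheaf $\cQ
  \coloneqq \cH^0(\Phi(\cW))$ lies over the finite support of $\cW$,
  so it is vertical by section~\ref{sec:koszul}. It is also acyclic,
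  because \ref{sec:acyclic}(ii) and \eqref{eq:sections} give
  \[ R^1p_*\cQ \subset \cH^1(Rp_*\Phi(\cW)) = \cH^1(\cW_0) = 0. \]
  Thus $\cQ \in \cat{T}$. As $\Phi(\cW)$ lies in degrees $\le 0$,
  \[ \Hom_\Lambda(\cW, \cV) = \Hom(\Phi(\cW), \cF) = \Hom(\cQ, \cF) = 0. \]
  So $\cW = 0$, and $\cV$ is locally free.
\end{proof}

\subsubsection{}

\begin{lemma} \label{lem:pair-to-quasimap}
  If $(\cF, s) \in \PiPairs$, then $\Psi(\cF, s) \in \QMaps$.
\end{lemma}

\begin{proof}
  The sheaf $\cF$ is an extension of $\coker(s) \in \cat{T}$ by a
  quotient of $\cO_Y$, so it is acyclic by \ref{sec:acyclic}(i). By
  Lemma~\ref{lem:torsion}, $\Psi(\cF)$ is a $\Lambda$-bundle.

  Write $(\cF, s)|_D = (\cO_\Xi, 1)$. The kernel of $\cF \to \cF(D)$
  is supported on the finite set $\Xi$, so it lies in $\cat{T}$ and
  therefore vanishes. Thus $\cO_\Xi$ is also the derived restriction
  of $\cF$ to $D$. By base change, the fiber of $\Psi(\cF, s)$ at
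  $\infty$ is \eqref{eq:hilb}.
\end{proof}

\subsubsection{}

\begin{lemma} \label{lem:quasimap-to-pair}
  If $(\cV, i) \in \QMaps$, then $(\cF, s) \coloneqq \Phi(\cV, i) \in
  \PiPairs$.
\end{lemma}

\begin{proof}
  Let $U \subset \bP^1$ be the open set mapping to $X$; it contains
  $\infty$. Let $\Xi \subset S \times U$ be the corresponding family
  of finite subschemes. Theorem~\ref{thm:hilb} says that $(\cV, i)|_U
  = \Psi(\cO_\Xi, 1)$. Hence, by Lemma~\ref{lem:mckay},
  \begin{equation} \label{eq:generic}
    (\cF, s)|_{S \times U} = (\cO_\Xi, 1).
  \end{equation}
  The support of $\cF$ is proper, so by \ref{sec:acyclic}(iii) it
  meets each of the finitely many remaining fibers in dimension $\le
  1$. It therefore has codimension $\ge 2$ in the smooth threefold
  $Y$.

  It follows that $\cF$ is a sheaf. Indeed, \eqref{eq:koszul} is a
  complex of vector bundles which is exact away from the support of
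  $\cF$. So $\cE^{-2} \to \cE^{-1}$ is injective. A local section of
  $\ker(\cE^{-1} \to \cE^0)$ lifts uniquely to $\cE^{-2}$ away from
  the support, and the lift extends by Hartogs' theorem. So the
  complex is exact at $\cE^{-1}$ as well.

  By \eqref{eq:sections}, $\cF$ is acyclic, and then
  Lemma~\ref{lem:torsion} gives $\Hom(\cat{T}, \cF) = 0$. The sheaf
  $\coker(s)$ is acyclic as a quotient of $\cF$, and vertical by
  \eqref{eq:generic}, so it lies in $\cat{T}$. Thus $(\cF, s)$ is
  $\pi$-stable, and \eqref{eq:generic} shows that it is nonsingular at
  $\infty$.
\end{proof}

This completes the proof of Proposition~\ref{prop:moduli}, and with it
that of Theorem~\ref{thm:main}.

\end{document}
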